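\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Ib}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\id}{\mathrm{id}}

\title{Extended boundaries and asymptotic symmetries\\ from the Thomas cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

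\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{Keywords: Thomas cone, projective compactification, Spi group, curved orbits}}

\begin{abstract}
Borthwick and Herfray identified the asymptotic symmetries of a projectively compact order one Einstein manifold with the automorphisms of a line bundle over its boundary. We give a short proof, which reduces to computing a Jacobian. Two of their definitions must be adjusted for the statement to hold, as we show by example. We also reprove their construction of such manifolds from a curved orbit decomposition in one dimension higher, by dividing a Ricci-flat cone by a parallel null vector. This removes a compactness hypothesis which allows only the flat model.
\end{abstract}

\tableofcontents

\section{Introduction}

A projective compactification attaches to a spacetime the endpoints of its geodesics. \v{C}ap and Gover \cite{CG16} showed that for a Ricci-flat metric the compactification has order one, and that its boundary splits into curved orbits in the sense of \cite{CGH14}: timelike infinity $\Hb^-$, null infinity $\Hb^0$ and spatial infinity $\Hb^+$. The orbits $\Hb^\pm$ carry an Einstein metric $h$. Its isometry group is finite dimensional, so the supertranslations of Ashtekar--Hansen \cite{AH78} and Ashtekar--Romano \cite{AR92} cannot be seen there.

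Borthwick and Herfray \cite{BH24a} recover them on a line bundle $\Ib^\pm\to\Hb^\pm$. Their main theorem, Theorem~7.1,\footnote{All numbering and all comments on \cite{BH24a} refer to the arXiv text.} says that asymptotic symmetries act on $\Ib^\pm$ as the full group of principal bundle automorphisms preserving $h$, so that
\begin{equation}\label{main}
\Sym/\Sym_0\simeq C^\infty(\Hb^\pm)\rtimes\Iso(h).
\end{equation}
They arrive at $\Ib^\pm$ through a curved version of the model of Figueroa-O'Farrill, Have, Prohazka and Salzer \cite{FHPS22}. A projective $(n+1)$-manifold $M$ with Poincar\'e holonomy fibres over the compactification $\Q$, and $\Ib^\pm$ appears as a curved orbit $\Sigma^\pm$:
\begin{equation}\label{diagram}
\begin{array}{ccccc}
M&=&\Oo&\sqcup&(\Sigma^-\sqcup\Sigma^0\sqcup\Sigma^+)\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
\Q&=&\Q_\Oo&\sqcup&(\Hb^-\sqcup\Hb^0\sqcup\Hb^+).
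\end{array}
\end{equation}
The geometry of $\Ib^\pm$ was later constructed intrinsically in \cite{BH24b}. A variant of \eqref{main} for Ashtekar--Romano spacetimes, with a bundle made of $2$-jets of defining functions, is given in \cite{BCH25}. Other recent approaches to these boundaries use the $b$-calculus \cite{CG26} or a conformal ambient space \cite{BGM26}.

We prove both \eqref{main} and \eqref{diagram} on the Thomas cone, where parallel tractors are ordinary parallel tensors. Two observations do the work.
\begin{itemize}
\item The cone of $\Q$ is the quotient of the cone of $M$ by a parallel vector field, and Ricci-flatness passes to the quotient by taking a trace. This one step replaces the separate descents of the metric, densities, tractors, projective class and tractor connection in \cite[\S\S4--5.2]{BH24a}, as well as the appeal to \cite{FG19}.
\item The supertranslation induced by a symmetry is the normal derivative of its Jacobian, divided by $n+1$. The kernel and the image of the action can be read off from this.
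\end{itemize}

The second observation also shows that \eqref{main} fails if the definitions of \cite{BH24a} are taken literally. Symmetries have to be germs along $\Hb^\pm$. Moreover, ``trivial to first order'' has to refer to the Jacobian, and not to the differential. With these two adjustments we prove every assertion of the theorem, for every projectively compact order one Einstein manifold. Section~\ref{necessary} shows that both are needed already for Minkowski space.

The tools are classical. The cone goes back to Thomas \cite{Tho26}; see \cite{BEG94,Arm08,CGH12} for modern accounts, and \cite{ACGL09} for metric cones with a parallel null vector. Pushing a connection down along a parallel null vector is the Bargmann construction of Newton--Cartan geometry \cite{DBKP85}; see also \cite{DM22}. Realising supertranslations by second order changes of the radial coordinate is standard since \cite{BS82,AR92}. Proposition~\ref{metric} and the boundary metric are known from \cite{CG16,FG19}, and we include their short proofs.

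Section~\ref{cone} sets up the cone. Sections~\ref{orbits} and~\ref{quotient} treat the two rows of \eqref{diagram}, Section~\ref{boundary} the extended boundary, and Section~\ref{symmetries} the symmetries. A reader interested only in \eqref{main} needs Section~\ref{thomas}, Definition~\ref{pc} with the paragraph after it, and Sections~\ref{secH}, \ref{secI} and~\ref{secmain}.

\section{The Thomas cone and the homogeneous model}\label{cone}

Affine connections are torsion-free and $n\geq2$. Signature $(q,p)$ means $q$ minus signs and $p$ plus signs. We set $\Ric(V,W)=\operatorname{tr}(U\mapsto R(U,V)W)$.

\subsection{Tractors as tensors on the cone}\label{thomas}

Let $S$ be a manifold of dimension $m\geq2$, and let $\E(w)$ be the bundle of volume densities raised to the power $-w/(m+1)$. The \emph{cone} $C(S)$ is the principal $\R_+$-bundle of positive elements of $\E(-1)$. We write $X$ for the generator of its dilations. Sections of $\E(w)$ are the functions on $C(S)$ that are homogeneous of degree $w$. Diffeomorphisms of $S$ lift to $C(S)$, and the lifts preserve $X$.

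A \emph{scale} is a positive section $t$ of $\E(1)$. It splits $C(S)=\R_+\times S$ with $X=t\partial_t$, and it gives a volume density $\mu_t=t^{-(m+1)}$ on $S$. The volume density
\begin{equation}\label{vol}
\vol=t^m\,|\dd t|\,\mu_t
\end{equation}
on $C(S)$ does not depend on $t$. Conversely, \eqref{vol} identifies with $C(S)$ any principal $\R_+$-bundle over $S$ that carries a positive volume density of degree $m+1$.

A \emph{cone connection} is a dilation invariant connection $\nabla$ on $C(S)$ with $\nabla X=\id$ and $\nabla\vol=0$. In a scale $t$, for vector fields $\xi,\eta$ on $S$, these conditions say that
\begin{equation}\label{conn}
\nabla_\xi\eta=\nabla^t_\xi\eta-P^t(\xi,\eta)X,\qquad \nabla_\xi X=\nabla_X\xi=\xi,\qquad\nabla_XX=X,
\end{equation}
where $\nabla^t$ is a connection on $S$ preserving $\mu_t$ and $P^t$ is a symmetric tensor.

\begin{lemm}\label{dictionary}
The map $\nabla\mapsto[\nabla^t]$ is a bijection from Ricci-flat cone connections to projective structures on $S$. It does not depend on $t$.
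\end{lemm}

\begin{proof}
Replacing $t$ by $e^{-a}t$ changes the lift of $\xi$ to $\xi+(\xi a)X$. Hence
\begin{equation}\label{change}
\nabla^{e^{-a}t}_\xi\eta=\nabla^t_\xi\eta+(\xi a)\eta+(\eta a)\xi,
\end{equation}
which is the projective change $\nabla^t+\dd a$. By \eqref{conn}, the curvature vanishes when any argument is $X$, and
$R(\xi,\eta)\theta\equiv R^t(\xi,\eta)\theta-P^t(\eta,\theta)\xi+P^t(\xi,\theta)\eta$ modulo $X$. Thus
\begin{equation}\label{ricci}
\Ric=\Ric^t-(m-1)P^t.
\end{equation}
A projective class contains exactly one connection preserving $\mu_t$. Its Ricci tensor is symmetric, so exactly one $P^t$ makes \eqref{ricci} vanish.
\end{proof}

In the Ricci-flat case $P^t$ is the projective Schouten tensor, and \eqref{conn}, applied to the fields $\eta/t$ and $X/t$, is the usual formula for the normal tractor connection \cite{BEG94}. Parallel tractors are therefore parallel tensors on $C(S)$. The cotractor $D_A\tau=j^1\tau$ of a section $\tau$ of $\E(1)$ is the $1$-form $\dd\tau$, and diffeomorphisms act on tractors through their lifts.

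\subsection{The model}

The cone of the projective sphere $S^{n+1}$ is $\R^{n+2}\setminus\{0\}$ with its flat connection. A metric of signature $(2,n)$ and a null vector $I$ reduce its symmetry to the Poincar\'e group. The linear map $\R^{n+2}\to\R^{n+2}/\R I$ induces a fibration $S^{n+1}\setminus\{\pm I\}\to S^n$. The base consists of two copies of compactified Minkowski space with a common boundary. Up to a double cover this is the model of \cite{FHPS22,BH24a}. We shall take the same quotient in the curved case.

\section{Curved orbit decomposition}\label{orbits}

Let $\Mt$ be a connected projective manifold of dimension $n+1$. Assume that its cone carries a parallel metric $G$ of signature $(2,n)$ and a non-zero parallel null vector field $I$. These are the tractors $\Phi_{AB}$ and $I^A$ of \cite{BH24a}, and $\nabla$ is the Levi-Civita connection of $G$. Put $\sigma=G(X,I)$ and $\lambda=G(X,X)$. From $\nabla X=\id$ we get
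\begin{equation}\label{basic}
\dd\sigma=G(I,\cdot),\quad \dd\lambda=2G(X,\cdot),\quad I\sigma=0,\quad I\lambda=2\sigma,\quad [X,I]=-I.
\end{equation}
In a scale $t$ we can therefore write $tI=N_t+\kappa_tX$, with a vector field $N_t$ and a function $\kappa_t=I(t)$ on $\Mt$. Let $\Z$ be the zero set of $N_t$, that is, the set where $I$ is proportional to $X$. Let $M=\Mt\setminus\Z$. We call the unparametrised integral curves of $N_t$ in $M$ the \emph{leaves}. They do not depend on $t$.

\begin{theo}[{cf.\ \cite[Theorems 3.1--3.3]{BH24a}}]\label{decomposition}\mbox{}
\begin{enumerate}
\item The set $\Z$ is discrete and lies in $\{\sigma=\lambda=0\}$.
\item In $M$, the set $\Sigma=\{\sigma=0\}$ is a hypersurface and $\Sigma^0=\{\sigma=\lambda=0\}$ is a submanifold of codimension two. Each of $\Oo=\{\sigma\neq0\}$, $\Sigma^0$ and $\Sigma^\pm=\{\sigma=0,\ \pm\lambda>0\}$ is a union of leaves.
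\item Suppose that $\Mt$ is closed. Then $\Z$ is finite, and $\Oo\simeq\R\times(\Oo\cap\{\lambda=0\})$ with the leaves as the $\R$-factors. Moreover, $I$ is complete on $\{\sigma=0,\ \lambda=\pm1\}\subset C(M)$.
\end{enumerate}
\end{theo}

\begin{proof}
1. By \eqref{conn}, $\nabla I=0$ gives $\nabla^tN_t=-\kappa_t\,\id$. On $\Z$ we have $\kappa_t\neq0$ because $I\neq0$, so the zeros of $N_t$ are non-degenerate. There $X$ is a multiple of the null vector $I$, so $\sigma=\lambda=0$.

2. Over $M$ the vectors $I$ and $X$ are independent, and hence so are $\dd\sigma$ and $\dd\lambda$. Along $I$ the function $\sigma$ is constant, and so is $\lambda$ where $\sigma=0$.

3. The field $\sigma I$ projects to a complete vector field on $\Mt$. Its flow preserves $\Oo$ and increases $\lambda/\sigma^2$ at the constant rate $2$, which gives the product. By compactness, $|\lambda|/t^2$ and $I(t)$ are bounded. On an integral curve of $I$ with $\lambda=\pm1$, the function $t$ is thus bounded away from zero and grows at most linearly. The curve cannot leave every compact set in finite time.
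\end{proof}

\section{Geometry of $\Q$}\label{quotient}

\subsection{Projective compactification of order one}

On the cone, the data $(\bar\nabla,\bar H^{AB},\bar I_A)$ of \cite[\S7]{BH24a} take the following form.

\begin{defi}\label{pc}
A \emph{projectively compact order one Einstein manifold} is a connected projective $n$-manifold $\Q$ with a section $\sigma$ of $\E(1)$ and a symmetric bivector $H$ on $C(\Q)$, such that $H$ and $\dd\sigma$ are parallel, $H$ has rank $n$ and signature $(1,n-1)$, and $\dd\sigma$ spans the kernel of $H$. Its \emph{boundary} is the hypersurface $\Hb=\{\sigma=0\}\subset\Q$.
\end{defi}

The bivector $H$ is the inverse of a parallel metric $\gamma$ on the subbundle $\ker\dd\sigma$. The level sets of $\sigma$ in $C(\Q)$ are totally geodesic, and $\nabla$ restricts on each to the Levi-Civita connection of $\gamma$. One may also allow $\Q$ to be a manifold with $\partial\Q=\Hb$; the proof of \eqref{main} is unchanged.

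\begin{prop}\label{metric}
The formula $g^{-1}(\dd a,\dd a)=\sigma^2H(\dd a,\dd a)$, for functions $a$ on $\Q$, defines a Ricci-flat Lorentzian metric on $\Q_\Oo=\Q\setminus\Hb$. On each side $\{\pm\sigma\geq0\}$ it is projectively compact of order one: $\nabla^g+\dd\rho/\rho$ extends smoothly to $\Hb$ for a defining function $\rho$.
\end{prop}

\begin{proof}
The scale $t=|\sigma|$ identifies $(\Q_\Oo,g)$ with the totally geodesic hypersurface $(\{t=1\},\gamma)$. So $P^t=0$ and $\nabla^t=\nabla^g$ in \eqref{conn}, and $\Ric^g=0$ by \eqref{ricci}. If $\tau$ is a scale on all of $\Q$, then $\rho=|\sigma|/\tau$ is a defining function on each side, and $\nabla^g+\dd\rho/\rho=\nabla^\tau$ by \eqref{change}.
\end{proof}

\subsection{The quotient cone}

\begin{theo}[{cf.\ \cite[Theorem 5.1]{BH24a}}]\label{descent}
In the setting of Section~\ref{orbits}, assume that the leaves are the fibres of a fibre bundle $\pi:M\to\Q$ with fibre $\R$. Then $\nabla$, $G^{-1}$ and $\sigma$ descend to $C(\Q)$ and make $\Q$ a projectively compact order one Einstein manifold.
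\end{theo}

\begin{proof}
For any scale $t$ we have $I(e^at)=e^a(N_ta+\kappa_t)$. We can make this vanish by integrating along the fibres from a global section of $\pi$, which exists because the fibre is $\R$. In the resulting scale $I$ is tangent to the factor $M$, so the fibres of
\[
q=\id\times\pi:\ C(M)=\R_+\times M\longrightarrow\bar C=\R_+\times\Q
\]
are the integral curves of $I$.

Vector fields on $\bar C$ lift locally to fields $U,V$ commuting with $I$, uniquely modulo $I$. Since $\nabla_IV=\nabla_VI=0$, the class of $\nabla_UV$ modulo $I$ does not depend on the lifts. Since $I$ is a Killing field, $\nabla_UV$ commutes with $I$. As the fibres are connected, $\nabla$ descends to a connection $\bar\nabla$ on $\bar C$, whose pull-back is the connection induced on $TC(M)/\R I$.

This connection is torsion-free, is dilation invariant and satisfies $\bar\nabla X=\id$. The parallel objects $\iota_I\vol$, $G^{-1}$ and $\dd\sigma$ descend to parallel objects on $\bar C$. The first is a volume density of degree $n+1$, so $\bar C=C(\Q)$ and $\bar\nabla$ is a cone connection. The second descends to $H$, the restriction of $G^{-1}$ to the annihilator of $I$. Since $I$ is null, $H$ has kernel $\R\,\dd\sigma$ and signature $(1,n-1)$.

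Finally $R(\cdot,\cdot)I=0$, so $R(I,\cdot)=0$ by the pair symmetry of the Riemann tensor. The endomorphism $U\mapsto R(U,V)W$ thus kills $I$, and has the same trace as the endomorphism it induces modulo $I$. Hence $q^*\overline{\Ric}=\Ric=0$, and Lemma~\ref{dictionary} applies.
\end{proof}

\begin{rema}
In \cite{BH24a} it is also assumed that $\Mt$ is closed. Together with the hypothesis of Theorem~\ref{descent}, this forces $\Mt$ to be the model. The proof, which is not needed below, is a contraction argument of a familiar kind (compare \cite{CM12}).

Take a scale $t$ on $\Mt$. Each fibre is a closed copy of $\R$ in $M$, so every flow line of $N_t$ converges to a point of the finite set $\Z$. These points are sinks or sources, because $\nabla^tN_t=-\kappa_t\,\id$. The basins of the sinks are open and disjoint, and they cover the connected complement of the sources. So there is a single sink $p$. The tractor curvature annihilates $N_t$, since $R(I,\cdot)=R(X,\cdot)=0$. The flow therefore preserves the holonomy of a loop based at $p$. By approximation we may assume that the loop avoids the sources, and then its length tends to zero under the flow. Hence the holonomy is trivial. The components of $X$ in a parallel frame define a local isomorphism $\Mt\to S^{n+1}$. This is a covering, and so an isomorphism.

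Without compactness there are many curved examples. If $\pm\dd\tau^2+\tau^2h$ is a Ricci-flat Lorentzian cone, take $G=2\,\dd\sigma\,\dd u\pm\dd\tau^2+\tau^2h$, with $X=\sigma\partial_\sigma+u\partial_u+\tau\partial_\tau$ and $I=\partial_u$.
\end{rema}

\section{The geometry of $\Sigma\to\Hb$}\label{boundary}

From now on $\Q$ is any manifold as in Definition~\ref{pc}.

\subsection{The geometry of $\Hb$}\label{secH}

The field $X$ is tangent to $B=\{\sigma=0\}\subset C(\Q)$, so $\lambda=\gamma(X,X)$ is a section of $\E(2)$ along $\Hb$. Let $\Hb^0=\{\lambda=0\}$ and $\Hb^\pm=\{\pm\lambda>0\}$. We fix a sign $\epsilon=\pm1$, write $B^\pm$ for the part of $B$ over $\Hb^\pm$, and put $\tau_0=\sqrt{|\lambda|}$.

From $\nabla X=\id$ we get $\dd\lambda=2\gamma(X,\cdot)$ and $\mathcal L_X\gamma=2\gamma$ on $B$. So $X$ is orthogonal to the level sets of $\tau_0$, and
\begin{equation}\label{warped}
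\gamma=\epsilon\,\dd\tau_0^2+\tau_0^2\,h\qquad\text{on }B^\pm
\end{equation}
for a metric $h$ on $\Hb^\pm$. Its inverse is, up to the sign $\epsilon$, the tensor $\lambda\zeta^{ab}$ of \cite{BH24a}. The curvature of $\nabla$ takes values in $\ker\dd\sigma$, so $B$ is Ricci-flat. For the metric cone \eqref{warped} this means $\Ric^h=\epsilon(n-2)h$.

\subsection{The geometry of $\Ib\to\Hb$}\label{secI}

\begin{defi}[{\cite[\S6.3]{BH24a}}]
The \emph{extended boundary} $\Ib^\pm$ is the set of $1$-jets, at points of $\Hb^\pm$, of local scales on $\Q$ that restrict to $\tau_0$ on $\Hb^\pm$.
\end{defi}

Fix one such scale $\tau$ on a neighbourhood of $\Hb^\pm$. Any other differs from it by a multiple of $\sigma$. The points of $\Ib^\pm$ are therefore the jets
\begin{equation}\label{triv}
(u,y):=j^1_y(\tau+u\sigma),\qquad u\in\R,\ y\in\Hb^\pm,
\end{equation}
and adding multiples of $j^1\sigma$ makes $\Ib^\pm$ a principal $\R$-bundle.

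Put $r=\sigma/\tau$. Choose a tubular neighbourhood on which $r$ is the normal coordinate. This gives a diffeomorphism $(r,y)$ from a neighbourhood of $\Hb^\pm$ in $\Q$ onto a neighbourhood of $\{0\}\times\Hb^\pm$ in $\R\times\Hb^\pm$.

\begin{lemm}\label{volume}
Along $\Hb^\pm$ we have $\mu_\tau=c\,|\dd r|\,\vol_h$ for a constant $c>0$.
\end{lemm}

\begin{proof}
Both $\vol$ and $|\dd\sigma|\,\vol_\gamma$ are parallel on the connected manifold $C(\Q)$, so their ratio is a constant $c$. Along $B^\pm$ we have $\dd\sigma=\tau\,\dd r$, and $\vol_\gamma=\tau^{n-1}|\dd\tau|\,\vol_h$ by \eqref{warped}. Now compare with \eqref{vol}.
\end{proof}

\subsection{The geometry of $\Sigma$}\label{secSigma}

A \emph{Carrollian connection} on $\Ib^\pm$ is a torsion-free connection preserving $\partial_u$ and the pull-back of $h$. The normal Cartan connections modelled on $\mathrm{Ti}^n$ and $\mathrm{Spi}^n$ in \cite{Her22,BH24a} are the same objects, written as the sum of the connection form and the soldering form on the bundle of adapted frames.

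\begin{prop}[{cf.\ \cite[\S\S6.1, 6.3]{BH24a}}]\label{carroll}
If $\Q$ is obtained from Theorem~\ref{descent}, then $\pi$ respects the decompositions in \eqref{diagram}. There is a canonical open embedding $\Sigma^\pm\to\Ib^\pm$ over $\Hb^\pm$, which is onto if $\Mt$ is closed. Its image inherits a Carrollian connection.
\end{prop}

\begin{proof}
On $\{\sigma=0\}\subset C(M)$ the metric $G$ restricts to $q^*\gamma$. So the two functions called $\lambda$ agree there, which gives \eqref{diagram}.

Identify $\Sigma^\pm$ with $\{\sigma=0,\ \lambda=\epsilon\}\subset C(M)$. At a point $z$ of this set, the covector $\epsilon G(X,\cdot)$ kills $I$ and so defines a covector at $q(z)$. Its restriction to $TB$ is $\epsilon\gamma(X,\cdot)=\dd\tau_0$. It thus has the form $\dd\tau+u\,\dd\sigma$, and is a point of $\Ib^\pm$. By \eqref{basic}, $\mathcal L_I\big(G(X,\cdot)\big)=\dd\sigma$, so this map takes $I$ to $\epsilon\partial_u$. It is therefore an open embedding. If $\Mt$ is closed, it is onto by Theorem~\ref{decomposition}(3).

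The tangent space of $\Sigma^\pm$ is $\{X,I\}^\perp$. For tangent fields $U,V$, the field $\nabla_UV+\epsilon G(U,V)X$ is again orthogonal to $X$ and $I$. This formula defines a torsion-free connection preserving $I$ and $G|_{\Sigma^\pm}=\pi^*h$.
\end{proof}

\section{Asymptotic symmetries}\label{symmetries}

\subsection{The main theorem}\label{secmain}

We consider germs along $\Hb^\pm$ of diffeomorphisms $\Phi$ between neighbourhoods of $\Hb^\pm$, with $\Phi(\Hb^\pm)=\Hb^\pm$. Write $\phi$ for the restriction of $\Phi$ to $\Hb^\pm$, and $J=\Phi^*\mu_\tau/\mu_\tau$ for its Jacobian. Since $\mu_\tau=\tau^{-(n+1)}$,
\begin{equation}\label{jac}
\Phi^*\tau=J^{-1/(n+1)}\,\tau.
\end{equation}

\begin{defi}\label{sym}
$\Sym$ is the group of germs such that $\Phi^*H=H$ and $\Phi^*\dd\sigma=\dd\sigma$ at all points of $B^\pm$. Its elements are called \emph{symmetries}. $\Sym_0$ consists of the symmetries with $\phi=\id$ and $J=1+O(r^2)$.
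\end{defi}

\begin{lemm}\label{criterion}
A germ $\Phi$ is a symmetry if and only if $\phi\in\Iso(h)$ and $r\circ\Phi=r+O(r^2)$.
\end{lemm}

\begin{proof}
Along $B^\pm$ we have $H=\gamma^{-1}$, so the condition on $H$ says that the lift of $\Phi$ restricts to an isometry of \eqref{warped}. The lift preserves $X$, and $\tau_0^2=|\gamma(X,X)|$. It is thus an isometry exactly when it preserves $\tau_0$ and $\phi\in\Iso(h)$. Given this, the condition on $\dd\sigma=\tau_0\,\dd r$ says that $r\circ\Phi=r+O(r^2)$.

It remains to see that the two conditions of the lemma imply that $\tau_0$ is preserved. They give $J=1$ on $\Hb^\pm$ by Lemma~\ref{volume}, and \eqref{jac} concludes.
\end{proof}

\begin{theo}[{cf.\ \cite[Theorem 7.1]{BH24a}}]\label{maintheorem}
Let $\Q$ be a projectively compact order one Einstein manifold. The natural action of $\Sym$ on $1$-jets preserves $\Ib^\pm$. Its kernel on $\Ib^\pm$ is $\Sym_0$, and its image is the group of all principal bundle automorphisms covering an isometry of $h$. Consequently $\Sym_0$ is a normal subgroup, independent of the choice of $\tau$, and
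\[
\Sym/\Sym_0\simeq C^\infty(\Hb^\pm)\rtimes\Iso(h).
\]
This group acts on the Carrollian connections of $\Ib^\pm$, and hence on the corresponding normal Cartan connections.
\end{theo}

\begin{proof}
Let $\Phi\in\Sym$. Then $J=1+(n+1)f(y)\,r+O(r^2)$ for a unique $f\in C^\infty(\Hb^\pm)$. By \eqref{jac} and the condition on $\dd\sigma$,
\begin{equation}\label{pullback}
\Phi^*\tau=\tau-f\sigma+O(r^2),\qquad\Phi^*\sigma=\sigma+O(r^2).
\end{equation}
So $\Phi$ pushes the jets \eqref{triv} forward by
\begin{equation}\label{action}
(u,y)\longmapsto\big(u+f(y),\,\phi(y)\big).
\end{equation}
This is the identity exactly when $\Phi\in\Sym_0$. The maps \eqref{action}, for arbitrary $f$ and $\phi\in\Iso(h)$, are all the automorphisms in the statement, and they form the stated semidirect product.

To see that they all occur, take $\phi\in\Iso(h)$ and $k\in C^\infty(\Hb^\pm)$, and set
\begin{equation}\label{lifts}
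\Phi_\phi(r,y)=\big(r,\phi(y)\big),\qquad\Psi_k(r,y)=\Big(r+\tfrac{n+1}{2}\,k(y)\,r^2,\ y\Big).
\end{equation}
The map $\Psi_k$ has positive $r$-derivative where $(n+1)|kr|<1$, so both maps are germs of diffeomorphisms. They are symmetries by Lemma~\ref{criterion}. Since $\Psi_k$ moves points only by $O(r^2)$, its Jacobian is $1+(n+1)kr+O(r^2)$, and it acts by the pair $(k,\id)$. The symmetry $\Phi_\phi$ acts by some pair $(f_0,\phi)$. Then $\Phi_\phi\circ\Psi_{f-f_0}$ acts by $(f,\phi)$.

Finally, \eqref{action} preserves $\partial_u$ and $h$, so it takes Carrollian connections to Carrollian connections.
\end{proof}

The construction in Proposition~\ref{carroll} involves no choices. Hence $\Phi$ takes the connection induced by $\pi$ to the one induced by $\Phi\circ\pi$, and the action preserves the class of induced connections.

\subsection{Why the two adjustments are needed}\label{necessary}

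In \cite{BH24a}, symmetries are diffeomorphisms of all of $\Q$, and the trivial ones are defined by $\dd\Phi=\id$ along the boundary. Otherwise the definitions are those above.

\paragraph{The trivial symmetries.}
The symmetry $\Psi_k$ has $\dd\Psi_k=\id$ along $\Hb^\pm$, yet it translates $\Ib^\pm$ by $k$. In the other direction, let $b\neq0$ be a compactly supported vector field on $\Hb^\pm$. The time one flow $\Theta$ of $rb$ is a symmetry by Lemma~\ref{criterion}, and it acts by some pair $(f,\id)$ with $f$ compactly supported. Then $\Theta\circ\Psi_{-f}$ acts trivially on $\Ib^\pm$, although its differential takes $\partial_r$ to $\partial_r+b$. So an automorphism of $\Ib^\pm$ does not determine the first jet of a symmetry, contrary to the last step of the proof in \cite{BH24a}.

These examples can be made global. For compactly supported $k$, the map $\Psi_k$ agrees to second order with the time one flow of $\frac{n+1}{2}kr^2\partial_r$, and both vector fields can be cut off in $r$. Since the theorem requires $\Sym_0$ to be the kernel of the action, Definition~\ref{sym} is the only possible choice for this group $\Sym$.

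Alternatively, one can shrink $\Sym$ by the gauge condition $\dd\Phi(\partial_r)=\partial_r$ along $\Hb^\pm$. By \eqref{pullback}, such a symmetry lies in $\Sym_0$ exactly when it acts as the identity on tractors along $\Hb^\pm$. The maps \eqref{lifts} satisfy the gauge condition, so the same proof gives \eqref{main} in this reading as well.

\paragraph{Germs.}
Suppose that a symmetry $\Phi$ acting by $(f,\id)$ is a diffeomorphism of all of $\Q$. Extend $\lambda$ to a smooth section $\Lambda$ of $\E(2)$ on $\Q$. Near $\Hb^\pm$ it equals $\epsilon\tau^2$ plus a multiple of $\sigma$, so \eqref{pullback} gives
\[
j^1(\Phi^*\Lambda-\Lambda)=-2\epsilon\sqrt{|\lambda|}\,f\,j^1\sigma\qquad\text{along }\Hb^\pm.
\]
The left side is smooth on $\Q$ and $j^1\sigma$ never vanishes. Hence $\sqrt{|\lambda|}\,f$ is locally bounded near $\Hb^0$. For Minkowski space $\Hb^0$ is non-empty and lies in the closure of $\Hb^\pm$. The function $f=t^2/|\lambda|$, with $t$ a scale on $\Q$, is therefore realised by no global diffeomorphism. To obtain all of $C^\infty(\Hb^\pm)$ in \eqref{main}, one must leave the behaviour at $\Hb^0$ free, as germs along $\Hb^\pm$ do.

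\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{DBKP85}\small

\bibitem[ACGL09]{ACGL09} D.~V. Alekseevsky, V.~Cort\'es, A.~Galaev and T.~Leistner. Cones over pseudo-Riemannian manifolds and their holonomy. \emph{J. Reine Angew. Math.} 635 (2009), 23--69.

\bibitem[AH78]{AH78} A.~Ashtekar and R.~O. Hansen. A unified treatment of null and spatial infinity in general relativity. I. \emph{J. Math. Phys.} 19 (1978), 1542--1566.

\bibitem[AR92]{AR92} A.~Ashtekar and J.~D. Romano. Spatial infinity as a boundary of spacetime. \emph{Class. Quantum Grav.} 9 (1992), 1069--1100.

\bibitem[Arm08]{Arm08} S.~Armstrong. Projective holonomy II: cones and complete classifications. \emph{Ann. Global Anal. Geom.} 33 (2008), 137--160.

\bibitem[BCH25]{BCH25} J.~Borthwick, M.~Chantreau and Y.~Herfray. Ti and Spi, Carrollian extended boundaries at timelike and spatial infinity. \emph{Class. Quantum Grav.} 42 (2025), 205012.

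\bibitem[BEG94]{BEG94} T.~N. Bailey, M.~G. Eastwood and A.~R. Gover. Thomas's structure bundle for conformal, projective and related structures. \emph{Rocky Mountain J. Math.} 24 (1994), 1191--1217.

\bibitem[BGM26]{BGM26} X.~Bekaert, M.~Grigoriev and M.~Markov. Two-scale system: compactified ambient metrics and Scri/Spi/Ti. arXiv:2611.19377.

\bibitem[BH24a]{BH24a} J.~Borthwick and Y.~Herfray. Asymptotic symmetries of projectively compact order one Einstein manifolds. \emph{Phil. Trans. R. Soc. A} 382 (2024), 20230042. arXiv:2309.09962.

\bibitem[BH24b]{BH24b} J.~Borthwick and Y.~Herfray. Projective and Carrollian geometry at time/space-like infinity on projectively compact Ricci flat Einstein manifolds. arXiv:2406.01800.

\bibitem[BS82]{BS82} R.~Beig and B.~G. Schmidt. Einstein's equations near spatial infinity. \emph{Comm. Math. Phys.} 87 (1982), 65--80.

\bibitem[CG16]{CG16} A.~\v{C}ap and A.~R. Gover. Projective compactifications and Einstein metrics. \emph{J. Reine Angew. Math.} 717 (2016), 47--75.

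\bibitem[CG26]{CG26} A.~\v{C}ap and A.~R. Gover. Projective infinities and $b$-calculus. arXiv:2606.17597.

\bibitem[CGH12]{CGH12} A.~\v{C}ap, A.~R. Gover and M.~Hammerl. Projective BGG equations, algebraic sets, and compactifications of Einstein geometries. \emph{J. London Math. Soc.} 86 (2012), 433--454.

\bibitem[CGH14]{CGH14} A.~\v{C}ap, A.~R. Gover and M.~Hammerl. Holonomy reductions of Cartan geometries and curved orbit decompositions. \emph{Duke Math. J.} 163 (2014), 1035--1070.

\bibitem[CM12]{CM12} A.~\v{C}ap and K.~Melnick. Essential Killing fields of parabolic geometries: projective and conformal structures. arXiv:1211.5477.

\bibitem[DBKP85]{DBKP85} C.~Duval, G.~Burdet, H.~P. K\"unzle and M.~Perrin. Bargmann structures and Newton--Cartan theory. \emph{Phys. Rev. D} 31 (1985), 1841--1853.

\bibitem[DM22]{DM22} A.~Derdzinski and K.~Masood. Null-projectability of Levi-Civita connections. arXiv:2211.01167.

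\bibitem[FG19]{FG19} K.~J. Flood and A.~R. Gover. Metrics in projective differential geometry: the geometry of solutions to the metrizability equation. \emph{J. Geom. Anal.} 29 (2019).

\bibitem[FHPS22]{FHPS22} J.~Figueroa-O'Farrill, E.~Have, S.~Prohazka and J.~Salzer. Carrollian and celestial spaces at infinity. \emph{JHEP} 09 (2022), 007.

\bibitem[Her22]{Her22} Y.~Herfray. Carrollian manifolds and null infinity: a view from Cartan geometry. \emph{Class. Quantum Grav.} 39 (2022), 215005.

\bibitem[Tho26]{Tho26} T.~Y. Thomas. A projective theory of affinely connected manifolds. \emph{Math. Z.} 25 (1926), 723--733.

\end{thebibliography}
\end{document}
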